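\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}

\title{Multi-type TASEP equilibria from a two-site identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Schmidt showed that queues in tandem produce the unique ergodic
stationary distributions of the multi-type TASEP (\textit{totally asymmetric
simple exclusion process}), in continuous time and in discrete time with
sequential or sublattice-parallel updates. We give a short proof of their
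theorem. Invariance, for all the update rules and any number of types, is
deduced from one identity for a single-type queue at two consecutive times.
Uniqueness follows from a contraction inequality for the density of
discrepancies. The only results we quote are the strong law of large numbers
and the ergodic theorem.
\newline {\scshape Keywords:} TASEP, multi-type, discrete time, queues in
tandem, invariant measure.
\newline {\scshape AMS 2020 Mathematics Subject Classification:} 60K35, 82C22,
60K25
\end{abstract}

\section{Introduction}

The TASEP, which goes back to Spitzer \cite{spitzer}, is a system of particles
on $\ZZ$ with at most one particle at each site. Each particle attempts jumps
of length one in a fixed direction, and an attempt succeeds when the target is
vacant. In the multi-type version the particles are ranked, and a particle may
also change places with a weaker one. In continuous time the attempts come at
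rate $1$. In discrete time each site makes an attempt with probability $\beta$
at each step, and a rule is needed to say which attempts are handled first.

The multi-type equilibria in continuous time were described by means of queues
in tandem by Ferrari and Martin \cite{FM07}, following work of Angel
\cite{angel} on two types. Martin and Schmidt \cite[Theorem 3.2]{MS} proved
that the same measures are the unique ergodic equilibria for sequential
updates, whatever the value of $\beta$, and that sublattice-parallel updates
lead to queues whose rates alternate between even and odd times. Their proof
follows the method of dual points of \cite{FM06}. One constructs stationary
bi-infinite trajectories as functions of the noise, using coupling arguments
from \cite{MP}. One then identifies the noise that drives the time-reversed
trajectory, uses it to build a multi-line process, and checks that the queues
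map this process to the TASEP.

There are also algebraic approaches. On the ring, Arita, Ayyer, Mallick and
Prolhac \cite{AAMP} showed that the queueing step intertwines generators with
different numbers of types. Exchange relations for weights with a parameter at
each site were obtained by Cantini, de Gier and Wheeler \cite{CGW} and, by
induction on the rows of a multiline queue, by Corteel, Mandelshtam and
Williams \cite{CMW}. Aggarwal, Nicoletti and Petrov \cite{ANP} derive
stationarity on the ring and on the line from the Yang--Baxter equation for
fused coloured vertex weights. These works cover more general models than
ours.

In this paper we prove the theorem of \cite{MS}, uniqueness included, by a
direct argument. We regard a queue as a random map from arrivals to
departures. One random update commutes with this map in distribution, provided
that two neighbouring service rates are exchanged. Since this is a statement
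about maps, it applies to all the coupled configurations at once, and the types
play no part in its proof. During a full time-step the rate at each site is
changed twice and returns to its original value, which gives invariance. No
time-reversal, multi-line dynamics, priority queue or vertex model is needed.
For uniqueness we observe that a block of sites is completely sorted with
positive probability, and that two sorted blocks differ only as much as their
particle numbers do.

Several of the ingredients have earlier sources. Our exchange relation
(Proposition \ref{exchange}) is an elementary counterpart, on the line, of the
relations in \cite{CGW,CMW,ANP}, and a pathwise check like Lemma \ref{local}
also underlies \cite{FM07,FM06}. The idea of handling sublattice-parallel and
sequential updates by one exchange relation, which carries a defect along the
chain, comes from the matrix product solutions of Hinrichsen \cite{hinrichsen}
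and Rajewsky, Schadschneider and Schreckenberg \cite{RSS}. Counting
discrepancies is Liggett's method \cite{liggett}; see \cite{DH} for a recent
multi-type uniqueness proof by coupling. Our version does without a stationary
coupling and does not follow individual discrepancies. The contribution here is
the reduction of the whole theorem to these short steps.

Section 2 defines the models and Section 3 states the theorem. The proof is in
Section 4, and Section 5 comments on other update rules.

\section{Model}

\subsection{Models in continuous and discrete time}

Let $E=\{0,1\}^\ZZ$, where $1$ stands for a particle and $0$ for a hole. As in
the statement of the theorem in \cite{MS}, particles jump \textit{from right to
left}; the reflection $x\mapsto-x$, which preserves parity, gives the other
convention. The \textit{update at $x$} is the map $\sigma_x:E\to E$ that
replaces the pair $(\eta(x-1),\eta(x))$ by (its maximum, its minimum). Thus it
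turns $01$ into $10$ and otherwise does nothing.

Updates are triggered by \textit{marks}. In the continuous-time model R0, the
marks at the different sites are independent Poisson processes of rate $1$, and
$\sigma_x$ is applied at each mark at $x$. In discrete time we fix
$\beta\in(0,1)$ and mark each site independently with probability $\beta$ at
each step. The updates at the marked sites are then applied
\begin{itemize}
\item in increasing order of $x$ (rule R1),
\item in decreasing order of $x$ (rule R2), or
\item first at the even sites and then at the odd sites (rule R3).
\end{itemize}
If $x$ has no mark during some period, the two sides of the edge $(x-1,x)$ do
not interact in that period. For any bounded period such edges almost surely
cut $\ZZ$ into finite intervals, so all four processes are well defined.

\subsection{Multi-type models}

The \textit{coupled process} on $E^n$ runs $n$ configurations with the same
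marks. We let any map from $E$ to $E$ act on tuples componentwise. Updates
preserve the ordering $\eta^1\le\dots\le\eta^n$, and the formula
\[
(R\eta)(x)=n+1-\sum_{k=1}^n\eta^k(x)
\]
defines a bijection $R$ from ordered $n$-tuples to $\{1,\dots,n+1\}^\ZZ$. In
terms of $\xi=R\eta$, the update at $x$ swaps $\xi(x-1)$ and $\xi(x)$ exactly
when $\xi(x)<\xi(x-1)$. This is the \textit{multi-type TASEP}, with particles
of classes $1,\dots,n$ and holes labelled $n+1$. Since $\eta^k(x)=1$ if and
only if $\xi(x)\le k$, it suffices to work with the coupled process.

\section{Results}

Let $a,s\in E$ be the arrivals and services of a queue, with $\ZZ$ playing the
role of time. The queue length after time $x$ is
\[
q(x)=\sup_{y\le x+1}\ \sum_{i=y}^{x}\bigl(a(i)-s(i)\bigr)
\in\{0,1,\dots,\infty\},
\]
and the departures $d\in E$ are given by the first of the two relations
\begin{equation}\label{queue}
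d(x)=s(x)\,1_{\{q(x-1)+a(x)>0\}},\qquad q(x)=q(x-1)+a(x)-d(x).
\end{equation}
The second follows from the definitions. We write $d=D_sa$; this is $D(a,s)$ in
\cite{MS}. Clearly $D_sa\le s$, the map $D_s$ is increasing, and $D_s\one=s$,
where $\one$ is the configuration with no holes. Also $q(x)$ and $d(x)$ depend
only on the input up to time $x$.

For $\alpha=(\alpha_1,\dots,\alpha_n)\in E^n$ define
$T\alpha=(\eta^1,\dots,\eta^n)$ by queues in tandem:
\begin{equation}\label{tandem}
\eta^k=D_{\alpha_n}\cdots D_{\alpha_{k+1}}\alpha_k,\qquad \eta^n=\alpha_n.
\end{equation}
This tuple is ordered because $D_{\alpha_{k+1}}\alpha_k\le\alpha_{k+1}$. For
$\rho\in[0,1]$ put
\[
\hat\rho=\frac{\rho(1-\beta)}{1-\rho\beta}.
\]
The map $\rho\mapsto\hat\rho$ is an increasing bijection of $[0,1]$, and
\begin{equation}\label{odds}
\hat\rho\,(1-\rho)=(1-\beta)\,(1-\hat\rho)\,\rho.
\end{equation}
Let $\nu_\rho$ be the Bernoulli product measure with marginals $\rho$, and let
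$\mu_\rho$ be the one with marginals $\rho$ at even sites and $\hat\rho$ at odd
sites. Ergodicity always refers to shifts in space.

\begin{theorem}[Martin and Schmidt \cite{MS}]\label{main}
Let $0\le\rho_1<\dots<\rho_n\le1$ and put $\rho_0=0$.
\begin{itemize}
\item[(a)] Let $\alpha$ have law $\nu_{\rho_1}\times\dots\times\nu_{\rho_n}$.
For each of R0, R1 and R2, the law of $T\alpha$ is the unique invariant measure
of the coupled process that is translation invariant and ergodic and satisfies
$\PP[\eta^k(0)=1]=\rho_k$ for all $k$. Hence the law of $RT\alpha$ is the unique
translation invariant ergodic invariant measure of the multi-type TASEP in
which class $k$ has density $\rho_k-\rho_{k-1}$ for $k=1,\dots,n$.
\item[(b)] Let $\alpha$ have law $\mu_{\rho_1}\times\dots\times\mu_{\rho_n}$.
Then the same holds for R3, with translations restricted to even shifts and
densities measured on the even sites.
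\end{itemize}
\end{theorem}

\section{Proofs}

For $A\subset\ZZ$ let $\nu^A_\rho$ be the Bernoulli product measure with
marginals $\hat\rho$ on $A$ and $\rho$ off $A$. Let $\pi_A$ be the law of
$T\alpha$ when $\alpha$ has law
$\nu^A_{\rho_1}\times\dots\times\nu^A_{\rho_n}$. The measures in Theorem
\ref{main} correspond to $A=\emptyset$ and $A=2\ZZ+1$.

\subsection{A single update}

Fix $x$ and write $\sigma=\sigma_x$. Fix also the services outside the pair of
times $x-1,x$, and write $D_{00},D_{01},D_{10},D_{11}$ for $D_s$ according to
the services at this pair.

\begin{lemma}\label{local}
The map $\sigma$ commutes with $D_{00}$ and $D_{11}$, and
\[
D_{01}\sigma=D_{01},\qquad \sigma D_{10}=D_{10},\qquad
\sigma D_{01}=D_{10}\sigma .
\]
\end{lemma}

\begin{proof}
Apply both sides of any of these identities to $a\in E$. The departures before
time $x-1$ agree, and so does $q=q(x-2)$. It is enough to compare the outputs
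at the pair. Indeed, $\sigma$ conserves particles, so if these outputs agree
then by (\ref{queue}) so do $q(x)$ and all later departures. Let
$m=q+a(x-1)+a(x)$, which is the same for $a$ and $\sigma a$, and let
$b=1_{\{m\ge1\}}$.

With services $01$ the departures are $0b$, for both $a$ and $\sigma a$. With
services $10$ there is no departure at time $x$, so $\sigma$ fixes the output;
for arrivals $\sigma a$ this output is $b0$. This gives the three displayed
identities. With services $00$ nothing departs. With services $11$, either
$q=0$ and the departures equal the arrivals, or $q\ge1$ and the departures are
$(1,1_{\{m\ge2\}})$. The latter pair is fixed by $\sigma$ and is the same for
$a$ and $\sigma a$.
\end{proof}

Let $S_x$ be the random map that equals $\sigma_x$ with probability $\beta$ and
the identity otherwise, independently of everything else.

\begin{proposition}\label{exchange}
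Suppose that $x-1\in A$ and $x\notin A$, and let
$A'=(A\setminus\{x-1\})\cup\{x\}$. If $\eta$ has law $\pi_A$, then $S_x\eta$ has
law $\pi_{A'}$.
\end{proposition}

\begin{proof}
Let $s$ have law $\nu^A_\rho$ and $s'$ have law $\nu^{A'}_\rho$. We claim that,
as random maps,
\begin{equation}\label{commute}
S_xD_s\eqd D_{s'}S_x .
\end{equation}
Condition on the services outside the pair and on the number of services at the
pair; these data have the same law for $s$ and $s'$. If the number is $0$ or
$2$, then (\ref{commute}) is the first assertion of Lemma \ref{local}. If it is
$1$, then by (\ref{odds}) the odds of $01$ to $10$ are $1:(1-\beta)$ for $s$ and
$(1-\beta):1$ for $s'$. Using $\sigma D_{10}=D_{10}$ and $D_{01}\sigma=D_{01}$,
we find that the two sides take the following values:
\[
\begin{array}{c|ccc}
(2-\beta)\times\text{probability} & 1-\beta & \beta & 1-\beta\\ \hline
S_xD_s & D_{01} & \sigma D_{01} & D_{10}\\
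D_{s'}S_x & D_{01} & D_{10}\sigma & D_{10}
\end{array}
\]
The two rows are equal by Lemma \ref{local}, which proves (\ref{commute}).

Now use induction on $n$, starting from the empty tuple. By (\ref{tandem}),
$T\alpha=D_{\alpha_n}(\zeta,\one)$, where
$\zeta=T(\alpha_1,\dots,\alpha_{n-1})$ is independent of $\alpha_n$. Let
$\alpha'$ be an independent sample from
$\nu^{A'}_{\rho_1}\times\dots\times\nu^{A'}_{\rho_n}$. Then (\ref{commute}),
the relation $S_x\one=\one$ and the induction hypothesis give
\[
S_xT\alpha\eqd D_{\alpha_n'}(S_x\zeta,\one)
\eqd D_{\alpha_n'}\bigl(T(\alpha_1',\dots,\alpha_{n-1}'),\one\bigr)
=T\alpha'. \qedhere
\]
\end{proof}

\subsection{Invariance}

We say that $a\in E$ has \textit{density} $m$ if
$N^{-1}\sum_{x=1}^Na(x)\to m$. The next lemma records two standard properties
of stable queues.

\begin{lemma}\label{stable}
Let $A$ be $\emptyset$, $\ZZ$ or $2\ZZ+1$, and let $\alpha$ have law
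$\nu^A_{\rho_1}\times\dots\times\nu^A_{\rho_n}$. Almost surely,
\begin{itemize}
\item[(i)] the $k$th component of $T\alpha$ has the same density as $\alpha_k$;
\item[(ii)] any change of $\alpha$ at site $0$ changes $T\alpha$ at only
finitely many sites.
\end{itemize}
\end{lemma}

\begin{proof}
Each queue in (\ref{tandem}) has services $s=\alpha_j$ and arrivals
$a\le\alpha_{j-1}$ for some $j$. By the strong law,
$\sum_{i=y}^x(a(i)-s(i))$ tends to $-\infty$ both as $y\to-\infty$ and as
$x\to\infty$. So the queue is finite, and if it is restarted at any time from
any finite length, it later becomes empty.

By (\ref{queue}), $\sum_{x=1}^N(a(x)-d(x))=q(N)-q(0)$, and $q(N)=0$ for
infinitely many $N$. The densities of $a$ and $d$ exist by the ergodic theorem,
so they are equal. This gives (i).

If $a$ and $s$ are altered at finitely many sites, the new queue is also
finite. After the last alteration the old and new queues receive the same
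input, so they stay ordered, and they coincide from the moment the longer one
is empty. Hence $d$ is altered at only finitely many sites. Applying this to
each queue in turn gives (ii).
\end{proof}

\begin{proof}[Proof of invariance for R1, R2 and R3]
Let $A$ be the set of sites $y$ such that the rule treats $y+1$ before $y$.
Thus $A=\emptyset$ for R1, $A=\ZZ$ for R2 and $A=2\ZZ+1$ for R3. We show that
$\pi_A$ is invariant. For R2 this is enough, because $\nu^\ZZ_\rho=\nu_{\hat\rho}$
and $\rho\mapsto\hat\rho$ is an increasing bijection.

Let $\Phi$ be the random map that performs one time-step. For even $L>0$, let
$\Phi_L$ be the same map with the marks outside $(-L,L]$ erased. It is the
composition of the $S_x$, $-L<x\le L$, in the order given by the rule. Put
\[
B_L=(A\cup\{-L\})\setminus\{L\},\qquad B_L'=(A\cup\{L\})\setminus\{-L\}.
\]
We claim that $\Phi_L$ takes $\pi_{B_L}$ to $\pi_{B_L'}$. To see this, place a
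token on each site of $B_L$. Proposition \ref{exchange} applies to $S_x$ when
$x-1$ has a token and $x$ has none, and it moves the token to $x$. A site $y$
with $|y|<L$ is involved in exactly two steps: $S_y$ needs it free and gives it
a token, while $S_{y+1}$ needs a token there and removes it. By the definition
of $A$, the site starts in the state needed by the earlier of these steps. That
step leaves it in the state needed by the later one, which restores it. The
site $-L$ is involved only in $S_{-L+1}$ and loses its token, and $L$ is
involved only in $S_L$ and gains one. This proves the claim.

It remains to let $L\to\infty$. Take $\eta=T\alpha$ with law $\pi_A$, and
resample $\alpha$ at the sites $\pm L$ to obtain $\eta_L$ with law $\pi_{B_L}$.
The change at $L$ has no effect to the left of $L$. By Lemma \ref{stable}(ii)
and invariance under even shifts, the change at $-L$ reaches a given finite
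interval with probability tending to $0$. So $\eta_L=\eta$ on any finite
interval with probability tending to $1$. In the same way $\pi_{B_L'}\to\pi_A$
weakly. Any finite interval $W$ lies between two unmarked edges, and between
these edges $\Phi_L$ acts as $\Phi$ once $L$ is large. Hence
$\Phi_L\eta_L=\Phi\eta$ on $W$ with probability tending to $1$, and the law of
$\Phi\eta$ is $\lim\pi_{B_L'}=\pi_A$.
\end{proof}

\begin{proof}[Proof of invariance for R0]
Divide $(0,t]$ into $N$ equal periods, and mark $x$ at step $j$ if it has a
Poisson mark in the $j$th period. These marks drive R1 with
$\beta=1-e^{-t/N}$, and so preserve $\pi_\emptyset$, which does not depend on
$\beta$. Any finite interval $W$ lies between two edges with no Poisson mark in
$(0,t]$. For large $N$, the finitely many marks between these edges fall in
different periods. Then $N$ steps of R1 produce the same configuration on $W$
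as R0 does at time $t$. Hence R0 preserves $\pi_\emptyset$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Fix one of the models R0--R3. Let $\pi$ and $\tilde\pi$ be invariant measures
of the coupled process, both invariant under even shifts. Suppose that for each
$k$ there is a constant $m_k$ such that, under both measures, the $k$th
component almost surely has density $m_k$. Then $\pi=\tilde\pi$.
\end{proposition}

\begin{proof}
Start $\eta_t$ and $\zeta_t$ from independent samples of $\pi$ and $\tilde\pi$,
and run them with the same marks. For a finite interval $I$ put
\[
\Delta_t(I)=\sum_{k=1}^n\sum_{x\in I}\bigl|\eta^k_t(x)-\zeta^k_t(x)\bigr|,
\qquad
\Gamma_t(I)=\sum_{k=1}^n\Bigl|\sum_{x\in I}
\bigl(\eta^k_t(x)-\zeta^k_t(x)\bigr)\Bigr|,
\]
so that $\Gamma_t\le\Delta_t$. Call a configuration \textit{sorted} on $I$ if
its particles in $I$ are to the left of its holes in $I$. Two configurations
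sorted on $I$ are ordered there. So if updates within $I$ sort all $2n$
configurations, they replace $\Delta(I)$ by $\Gamma(I)$. In particular, taking
$I=\{x-1,x\}$, an update never increases the number of discrepancies on its own
two sites.

Fix an even $L>0$ and let $I=[1,L]$. By invariance under even shifts,
$\delta_t=\EE\Delta_t(I)/L$ does not depend on $L$. By stationarity of each
process and the triangle inequality, $\EE\Gamma_t(I)\le L\varepsilon_L$ for all
$t$, where
\[
\varepsilon_L=\sum_{k=1}^n\biggl(
\EE\Bigl|\frac1L\sum_{x\in I}\eta^k_0(x)-m_k\Bigr|
+\EE\Bigl|\frac1L\sum_{x\in I}\zeta^k_0(x)-m_k\Bigr|\biggr)
\xrightarrow[L\to\infty]{}0 .
\]

Let $\tau=L^2$. Call $I$ \textit{good} if, during $(t,t+\tau]$, the sites $1$
and $L+1$ have no marks and each of $2,\dots,L$ has a mark in every one of the
$\tau$ unit periods. This event has probability $p=p(L)>0$ and is independent
of $(\eta_t,\zeta_t)$. On it, a configuration that is not yet sorted on $I$
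makes at least one jump in $I$ in each period. Each jump reduces the number of
pairs in $I$ with a hole to the left of a particle, and there are fewer than
$L^2$ such pairs. So a good interval ends up sorted in all $2n$ configurations.

Now divide $\Lambda=[1,ML]$ into $M$ translates of $I$, and follow
$\Delta(\Lambda)$ during $(t,t+\tau]$. An update at $1$ or $ML+1$ raises it by
at most $n$, and the expected number of these updates is at most $2\tau$. The
updates within a good translate $J$ lower it by $\Delta_t(J)-\Gamma_t(J)$ in
total. No other update raises it. Taking expectations,
\[
ML\,\delta_{t+\tau}\le ML\,\delta_t+2n\tau-MpL\,(\delta_t-\varepsilon_L).
\]
Divide by $ML$ and let $M\to\infty$ to get
\[
\delta_{t+\tau}-\varepsilon_L\le(1-p)(\delta_t-\varepsilon_L).
\]
Iterating gives $\inf_t\delta_t\le\varepsilon_L$ for every even $L$, so
$\inf_t\delta_t=0$. For every $t$ the pair $(\eta_t,\zeta_t)$ is a coupling of
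$\pi$ and $\tilde\pi$ with $\PP[\eta_t(x)\ne\zeta_t(x)]\le2\delta_t$ for all
$x$. Hence the two measures agree on all cylinder sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Invariance under the dynamics was shown above. The map $T$ commutes with
shifts, so $T\alpha$ inherits from $\alpha$ its invariance and ergodicity under
shifts (even shifts for R3).

In case (a), $\eta^k$ has density $\rho_k$ by Lemma \ref{stable}(i), so
$\PP[\eta^k(0)=1]=\rho_k$. By the ergodic theorem, any other measure with the
stated properties has the same densities almost surely, and Proposition
\ref{unique} applies.

In case (b) we must relate the density to the marginal at even sites. Consider
any invariant measure for R3 that is invariant and ergodic under even shifts.
Its $k$th component has an almost surely constant density, which equals
$(r+\hat r)/2$ for exactly one $r\in[0,1]$. The measure $\mu_r$ has this density
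too, and it is invariant by the case $n=1$ of what we have proved. By
Proposition \ref{unique} with $n=1$, the component has law $\mu_r$. Therefore
$\PP[\eta^k(0)=1]=\rho_k$ if and only if $\eta^k$ has density
$(\rho_k+\hat\rho_k)/2$. By Lemma \ref{stable}(i) the law of $T\alpha$ has these
densities, and by Proposition \ref{unique} no other such measure does.

The assertions about the multi-type TASEP follow by applying the bijection $R$.
\end{proof}

\begin{remark}
Burke's theorem was not used, and it follows from the last argument: the $k$th
component of $T\alpha$ has law $\mu_{\rho_k}$ in case (b), and in the same way
it has law $\nu_{\rho_k}$ in case (a). The first statement contains the version
for alternating rates noted in \cite{MS}.
\end{remark}

\section{Other update rules}

The update rule entered the proof of invariance only through the set $A$ of
sites $y$ for which $y+1$ is treated before $y$. The same proof shows that
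$\pi_A$ is invariant for any fixed order of updates for which $A$ is periodic;
one replaces even shifts by multiples of the period. This also shows where the
dependence on $\beta$ comes from. For a sequential rule all sites carry the
same rates, and $\beta$ can be absorbed into the parametrisation. For any other
such rule the rates $\rho_k$ and $\hat\rho_k$ both occur. The fully parallel
update discussed in \cite{MS} is not a composition of the maps $S_x$, and our
argument does not apply to it.

\end{document}
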